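\documentclass[11pt,reqno,a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm,enumerate}
\usepackage[margin=2.7cm]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\Ball}{\mathcal{B}}
\newcommand{\Cv}{\mathcal{C}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\sd}{\operatorname{sd}}
\newcommand{\lip}{\operatorname{lip}}
\newcommand{\spt}{\operatorname{spt}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\eps}{\varepsilon}
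\newcommand{\sca}[2]{\langle #1\vert #2\rangle}
\begin{document}

\title[Poincar\'e inequalities and stability of potentials]{Poincar\'e inequalities characterize the stability of optimal transport potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We characterize the probability measures $\rho$ on $\R^d$, with finite second moment, for which the Brenier potential $\phi_\mu$ of the quadratic optimal transport from $\rho$ to $\mu$ is a H\"older continuous function of $\mu$, when $\mu$ ranges over the probability measures on a ball. They are exactly the measures which satisfy a weak Poincar\'e inequality for differences of convex functions. No density is required, and the optimal transport maps may be unstable or may not exist.

In particular, the usual Poincar\'e inequality implies the stability of potentials, which settles a question of Letrouit and M\'erigot. We determine the exponent: for compactly supported $\rho$, the potentials are $\frac1{d+2}$-H\"older with respect to the $1$-Wasserstein distance, and this is optimal for every $d\geq2$, even among absolutely continuous sources. We also prove a version for general costs on compact metric spaces, in which the exponent depends only on the dimension of one target.

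The proofs decompose the target instead of the source. The difference of two potentials is nearly flat on the preimage of each small piece of the target, and we glue these nearly flat functions into one test function.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $\mathcal P_2(\R^d)$ denote the probability measures on $\R^d$ with finite second moment, and let $\Ball_R$ be the closed ball of center $0$ and radius $R$. Fix a source $\rho\in\mathcal P_2(\R^d)$, and let $\mu$ be a probability measure on $\Ball_1$. A coupling of $\rho$ and $\mu$ minimizes the quadratic transport cost if and only if it is concentrated on the graph of the subdifferential of a convex function \cite{brenier}, \cite[Theorem 2.12]{villani}. This function can be chosen as a supremum of affine functions with slopes in $\Ball_1$. It then belongs to the set $\Cv$ of convex $1$-Lipschitz functions on $\R^d$.

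\begin{definition}[Potentials and stability]\label{d:stab}
A \emph{Brenier potential} of $\mu$ is a function $\phi_\mu\in\Cv$ such that $\int\phi_\mu d\rho=0$ and some coupling of $\rho$ and $\mu$ is concentrated on the graph of $\partial\phi_\mu$. We say that $\rho$ has the \emph{H\"older potential stability property} if there exist $C,\alpha>0$ such that
\begin{equation}\label{e:stab}
\|\phi_\mu-\phi_\nu\|_{L^2(\rho)}\leq C\,W_1(\mu,\nu)^\alpha
\end{equation}
for all probability measures $\mu,\nu$ on $\Ball_1$ and all Brenier potentials $\phi_\mu,\phi_\nu$.
\end{definition}

Here $W_p$ is the $p$-Wasserstein distance. The property does not change if $W_1$ is replaced by $W_p$ with $p<\infty$, or $\Ball_1$ by another ball. For absolutely continuous $\rho$ it is the property of \cite[Definition 1.8]{LM}. It includes the uniqueness of $\phi_\mu$ in $L^2(\rho)$.

This paper is about the following question: which sources have this property? The first estimates of the form \eqref{e:stab} without regularity assumptions on the targets were obtained for sources on convex bodies \cite{berman,MDC,DM}. Letrouit and M\'erigot then removed the convexity, and showed that some condition on the source remains necessary.

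\begin{theorem}[{\cite[Theorems 1.7 and 1.9]{LM}}]
If $\rho$ has a density bounded above and below by positive constants on a John domain, then \eqref{e:stab} holds with $\alpha=\frac12$. For each $d\geq2$, there is a bounded path-connected domain on which \eqref{e:stab} fails for all such densities and all $\alpha>0$.
\end{theorem}

They also treated uniformly log-concave sources, some degenerate densities and generalized Cauchy distributions. They observed that their proofs run parallel to proofs of the Poincar\'e inequality
\begin{equation}\label{e:poinc}
\Var_\rho(h)\leq C_P\int|\nabla h|^2d\rho\qquad\text{for all smooth Lipschitz }h:\R^d\to\R,
\end{equation}
and they left two problems open \cite[Sections 1.2, 1.4 and 1.5]{LM}. Does \eqref{e:poinc} imply stability? Since the Cauchy distributions are stable but do not satisfy \eqref{e:poinc}, is there a weaker relation between the two properties, and a characterization of the stable sources?

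Later work has extended the estimates to other costs and spaces, for log-concave sources or bounded densities on John domains \cite{MT,KLM,HZ}. For several classes of log-concave sources, potentials are now known to be Lipschitz with respect to $W_2$ \cite{openai,LMan,ruan}. Letrouit and Manole \cite{LMan} proved that this Lipschitz property, for unbounded targets, is strictly stronger than \eqref{e:poinc}.

Another line of work controls the optimal maps directly. M\'erigot \cite{merigot} obtained a $W_1^{1/4}$ bound for bounded, compactly supported densities. Ford \cite{ford2} treated compactly supported sources with $\rho(B(x,r))\leq Cr^s$ and $s>d-1$, and Wang and Wang \cite{WW} treated $L^p$ perturbations of $BV$ densities. Whenever the maps are stable, a Poincar\'e inequality transfers their stability to the potentials. This route is closed in general: maps can fail to be H\"older stable for absolutely continuous sources \cite{letrouit}, and they need not exist when $\rho$ lives on a curve or a surface. For such singular sources, Ford \cite{ford1} proved uniqueness of potentials when the support is connected by rectifiable paths.

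We solve both problems, for arbitrary sources in $\mathcal P_2(\R^d)$.

\subsection{A characterization of the stable sources}

\begin{theorem}\label{t:main}
For any $\rho\in\mathcal P_2(\R^d)$, the following are equivalent.
\begin{enumerate}[(i)]
\item $\rho$ has the H\"older potential stability property.
\item There exist $C>0$ and $\theta\in(0,1]$ such that, for all smooth $u,v\in\Cv$,
\begin{equation}\label{e:dc}
\Var_\rho(u-v)\leq C\Bigl(\int|\nabla u-\nabla v|^2d\rho\Bigr)^\theta.
\end{equation}
\end{enumerate}
More precisely, \eqref{e:stab} implies \eqref{e:dc} with $\theta=\min(\alpha,1)$, and \eqref{e:dc} implies \eqref{e:stab} with $\alpha=\theta^2/(120d)$.
\end{theorem}

Condition (ii) does not mention optimal transport. It is weaker than \eqref{e:poinc} in two ways: a power $\theta<1$ is allowed, and only differences of convex functions are tested. The implication (i)$\Rightarrow$(ii) is immediate. The converse says that if potentials are controlled by their gradients, then they are controlled by the \emph{laws} of their gradients. This holds although the laws need not control the gradients themselves.

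Optimal transport does not commute with changes of variables, whereas \eqref{e:dc} behaves well under them. This gives the following permanence properties.

\begin{corollary}\label{c:perm}
Among compactly supported probability measures, the H\"older potential stability property is preserved by multiplication by a density bounded above and below by positive constants, by push-forward under any smooth map $\R^d\to\R^{d'}$, by products and by convolutions.
\end{corollary}

\subsection{The case of sources with a Poincar\'e inequality}

Under \eqref{e:poinc} we can identify the best exponent.

\begin{theorem}\label{t:poinc}
Let $\rho$ be a probability measure on $\R^d$ which satisfies \eqref{e:poinc} with $C_P>0$. If $\rho$ is supported in a ball of radius $R$, then for all probability measures $\mu,\nu$ on $\Ball_1$,
\begin{equation}\label{e:sharp}
\|\phi_\mu-\phi_\nu\|_{L^2(\rho)}\leq200\sqrt{C_P}\,\Bigl(\frac{R\,W_1(\mu,\nu)}{\sqrt{C_P}}\Bigr)^{\frac1{d+2}}.
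\end{equation}
Without any assumption on the support, the left-hand side is at most $C_\rho\bigl(\delta\log(2+1/\delta)\bigr)^{\frac1{d+2}}$, where $\delta=W_1(\mu,\nu)$.
\end{theorem}

The exponents for potentials on John domains in \cite{LM} do not depend on $d$, and one might expect the same here. This is false.

\begin{theorem}\label{t:example}
Let $d\geq2$, and let $\omega:\R_+\to\R_+$ be nondecreasing, with $\omega(t)=o(t^{1/(d+2)})$ as $t\to0$. There exists an absolutely continuous, compactly supported probability measure $\rho$ on $\R^d$ which satisfies \eqref{e:poinc} and for which no bound
$$\|\phi_\mu-\phi_\nu\|_{L^2(\rho)}\leq C\,\omega(W_1(\mu,\nu))$$
holds for all probability measures $\mu,\nu$ on $\Ball_1$.
\end{theorem}

Thus \eqref{e:sharp} is optimal, and so is the order $1/d$ in Theorem \ref{t:main}. For $d\geq3$ the density in Theorem \ref{t:example} has to be unbounded when $\omega(t)=t^{1/4}$, by \cite{merigot}. We do not know the optimal dependence on $\theta$ in Theorem \ref{t:main}, nor whether the logarithm in Theorem \ref{t:poinc} is needed.

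\subsection{General costs on metric spaces}

A simpler form of the argument uses nothing about $\R^d$. Let $\X,\Y$ be compact metric spaces. For a Lipschitz function $h$ on $\X$, let $\lip h(x)$ be the infimum of its Lipschitz constants on neighborhoods of $x$. Let $c:\X\times\Y\to\R$ be $1$-Lipschitz in each variable, with
\begin{equation}\label{e:mixed}
|c(x,y)-c(x',y)-c(x,y')+c(x',y')|\leq\dist(x,x')\dist(y,y').
\end{equation}
Up to a constant factor, this covers all $C^2$ costs on closed Riemannian manifolds. A \emph{Kantorovich potential} of $\mu$ is the first component of a pair $(\phi,\psi)$ which maximizes $\int\phi\,d\rho+\int\psi\,d\mu$ under the constraint $\phi(x)+\psi(y)\leq c(x,y)$, and in which each function is the $c$-transform of the other.

\begin{theorem}\label{t:metric}
Let $\rho$ be a probability measure on $\X$ such that $\Var_\rho(h)\leq C_P\int(\lip h)^2d\rho$ for all Lipschitz $h$. Let $\mu,\nu$ be probability measures on $\Y$, with Kantorovich potentials $\phi_\mu,\phi_\nu$. Assume that for some $A>0$, $k\geq0$ and all $\eta\in(0,1]$, the support of $\mu$ is covered by $A\eta^{-k}$ balls of radius $\eta$. Then
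$$\Var_\rho(\phi_\mu-\phi_\nu)^{1/2}\leq\bigl(9A+5\sqrt{C_P}\bigr)\,W_1(\mu,\nu)^{\frac1{k+3}}.$$
\end{theorem}

There is no curvature, doubling or twist assumption. The exponent is optimal for every integer $k\geq1$, see Remark \ref{r:k}.

\subsection{Proof strategies and organization of the paper}

The method of \cite{LM} cuts the source into convex sets and glues variance inequalities. A general measure has no such decomposition, so we cut the target. Let $f=\phi_\nu-\phi_\mu$. If $\mu$ and $\nu$ are close, then at most points the two potentials have a common approximate subgradient (Section \ref{s:prelim}). Cover $\Ball_1$ by $N$ cells of size $\eta$. On the set of points whose approximate subgradient falls in a given cell, $f$ is $\eta$-Lipschitz up to a small additive error. The gradient of $f$ may still be large on thin layers between these sets, and these layers may carry much of the mass of $\rho$. The task is to remove the layers without changing $f$ much.

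For Theorem \ref{t:main}, the modified function must be a difference of two convex functions whose Lipschitz constants are at most a \emph{small} power of $1/\eta$. Treating the $N$ cells one by one would cost a power of $N$, which is too much. In Section \ref{s:main} we replace them by about $N^{1/m}$ random functions, with $m$ as large as we like. The anticoncentration of exponentially shifted maxima used there is familiar from randomized clustering \cite{MPX}.

For Theorems \ref{t:poinc} and \ref{t:metric} (Sections \ref{s:poinc} and \ref{s:metric}), a Lipschitz modification is enough. We define it by minimizing over paths, as is customary in analysis on metric spaces \cite{HKST}, and we erase the loops that a path makes in the target. In $\R^d$, a layer across which the gradient jumps by $\lambda$ uses up a whole segment of length $\lambda$ in the target. This improves the exponent from $\frac1{d+3}$ to $\frac1{d+2}$. The example of Section \ref{s:example} saturates this count. It is in the spirit of Whitney's function which is not constant on a connected set of critical points \cite{whitney}.

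\subsection{Notation}
We write $\sd_\rho(h)=\Var_\rho(h)^{1/2}$ and $[n]=\{1,\ldots,n\}$. The scalar product is $\sca\cdot\cdot$, the Legendre transform of $\phi$ is $\phi^*$, and $|I|$ is the Lebesgue measure of $I\subset\R$.

\section{Preliminaries}\label{s:prelim}

The mollifications $h_\eps$ of a Lipschitz function $h$ on $\R^d$ converge uniformly to $h$, and $\limsup_{\eps\to0}|\nabla h_\eps|\leq\lip h$ at every point. Mollification preserves convexity and Lipschitz bounds. Hence \eqref{e:poinc} and \eqref{e:dc} extend to nonsmooth functions, with $\lip h$ and $\lip(u-v)$ in place of the norms of the gradients.

Our first lemma produces common approximate subgradients. It is a standard coupling argument, see for instance \cite{WW,ford2}.

\begin{lemma}\label{l:gap}
Let $\rho\in\mathcal P_2(\R^d)$, let $\phi_0,\phi_1$ be Brenier potentials of $\mu,\nu$, and let $\delta\geq W_1(\mu,\nu)$. There are random variables $X\sim\rho$ and $Y,Y'\in\Ball_1$ such that $Y\in\partial\phi_0(X)$, $\E|Y-Y'|\leq\delta$, and $G=\phi_1(X)+\phi_1^*(Y')-\sca X{Y'}\geq0$ satisfies
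\begin{equation}\label{e:gap}
\E G\leq2R\delta+4\int(|x|-R)_+d\rho(x)\qquad\text{for all }R\geq0.
\end{equation}
\end{lemma}

\begin{proof}
Gluing three couplings, we find $(X,Y,Y',X')$ with $X,X'\sim\rho$, $Y\in\partial\phi_0(X)$, $Y'\in\partial\phi_1(X')$ and $\E|Y-Y'|\leq\delta$. Then $G=\phi_1(X)-\phi_1(X')-\sca{Y'}{X-X'}$, so $\E G=-\E\sca{Y'}{X-X'}$. Also $\E\sca Y{X-X'}\geq\E[\phi_0(X)-\phi_0(X')]=0$. Therefore $\E G\leq\E[|Y-Y'||X-X'|]$. We conclude with $|Y-Y'|\leq2$ and $|X-X'|\leq2R+(|X|-R)_++(|X'|-R)_+$.
\end{proof}

The second lemma is a quantitative form of a classical composition rule \cite{hartman}.

\begin{lemma}\label{l:comp}
Let $\Phi:\R^k\to\R$ be convex and $a$-Lipschitz in each variable. Let $u_i,v_i$, $i\in[k]$, be convex $b$-Lipschitz functions on $\R^d$. Then
$$\Phi(u_1-v_1,\ldots,u_k-v_k)+a\sum_{i\in[k]}(u_i+v_i)$$
is convex and $2abk$-Lipschitz.
\end{lemma}

\begin{proof}
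The function $\Phi$ is a supremum of affine functions with slopes $\lambda\in[-a,a]^k$. So the function in the statement is a supremum of functions of the form $\sum_i\bigl((a+\lambda_i)u_i+(a-\lambda_i)v_i\bigr)+\text{constant}$. Each of them is convex and $2abk$-Lipschitz.
\end{proof}

\section{Proof of Theorem \ref{t:main}: the characterization}\label{s:main}

The main step is the following approximation result. Its point is that $M$ grows only like $N^{2/m}$.

\begin{proposition}\label{p:flat}
Let $\phi_0,\phi_1\in\Cv$ and $f=\phi_1-\phi_0$. Let $\eta\in(0,\frac12]$, $\tau>0$, and let $m,N\geq1$ be integers. For $j\in[N]$, let $p_j,q_j\in\Cv$ be such that $p_j\leq\phi_0$, $q_j\leq\phi_1$, and $q_j-p_j$ is $\eta$-Lipschitz. Set
$$\sigma_j=(\phi_0-p_j)+(\phi_1-q_j),\qquad E=\{x\in\R^d\mid\min_j\sigma_j(x)\leq\tau\},$$
$$L=m\lceil4N^{1/m}\log(1/\eta)\rceil,\qquad M=6(2L+1)^2,\qquad K=12L^2\eta^{-2}\log(2N).$$
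Then, for any probability measure $\rho$, there is a difference $g$ of two convex $M$-Lipschitz functions such that
\begin{equation}\label{e:flat}
\|g-f\|_\infty\leq K^m\tau,\qquad\|\lip g\|_{L^2(\rho)}\leq4M\bigl(\eta+\rho(\R^d\setminus E)^{1/2}\bigr).
\end{equation}
\end{proposition}

We keep this notation in Sections \ref{s:random} to \ref{s:flat}.

\subsection{Random comparison functions}\label{s:random}

Set $P_j=2p_j+q_j$, $Q_j=p_j+2q_j$, $P=2\phi_0+\phi_1$ and $Q=\phi_0+2\phi_1$. These functions are convex and $3$-Lipschitz. We have $Q-P=f$, $Q_j-P_j=q_j-p_j$, and
\begin{equation}\label{e:slack}
\sigma_j\leq P-P_j\leq2\sigma_j,\qquad\sigma_j\leq Q-Q_j\leq2\sigma_j.
\end{equation}
Given $T>0$, let $\xi_1,\ldots,\xi_N$ be independent exponential random variables of mean $W=T/\log(2N)$. The \emph{comparison function at scale $T$} is
$$c=\max_j(Q_j+\xi_j)-\max_j(P_j+\xi_j).$$
We say that $c$ is \emph{flat at $x$} if, at the point $x$, each of the two maxima is attained at a single index and the two indices agree. In this case $c$ is $\eta$-Lipschitz near $x$. Let $n_x(s)$ be the number of $j$ such that $\sigma_j(x)\leq s$.

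\begin{lemma}\label{l:random}
Fix $x\in\R^d$.
\begin{enumerate}[(a)]
\item For all $t\in\R$ and $r>0$, $\ \P\bigl(c\text{ is not flat at }x\text{ and }|c(x)-t|\leq r\bigr)\leq2r/W$.
\item If $\eps\leq T$ and $n_x(\eps)\geq1$, then $\P\bigl(|c(x)-f(x)|\leq2\eps\bigr)\geq n_x(\eps)/(2n_x(T))$.
\end{enumerate}
\end{lemma}

\begin{proof}
All functions are evaluated at $x$.

(a) We may assume $N\geq2$. Almost surely each maximum is attained at a single index. Fix $j$ and condition on $(\xi_l)_{l\neq j}$. The event $A_j$ that $j$ attains the first maximum has the form $\{\xi_j\geq a\}$. If $A_j$ holds and $j$ does not attain the second maximum, then
$$c=\xi_j+Q_j-\max_{l\neq j}(P_l+\xi_l).$$
The condition $|c-t|\leq r$ then confines $\xi_j$ to an interval of length $2r$. On $[a,\infty)$, the density of $\xi_j$ is at most $W^{-1}\P(\xi_j\geq a)$. So the part of the event in (a) which lies in $A_j$ has probability at most $2rW^{-1}\P(A_j)$. We sum over $j$.

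(b) Let $J=\{j\mid\sigma_j\leq T\}$ and $\xi^*=\max_{j\in J}\xi_j$. By symmetry, $\xi^*$ is attained at an index with $\sigma_j\leq\eps$ with probability $n_x(\eps)/n_x(T)$. Independently, $\xi_j\leq T$ for all $j\notin J$ with probability at least $1-Ne^{-T/W}=\frac12$. When both events hold, \eqref{e:slack} gives
$$P+\xi^*-2\eps\leq\max_j(P_j+\xi_j)\leq P+\xi^*,$$
and the same with $Q,Q_j$ in place of $P,P_j$. Subtracting, we get $|c-f|\leq2\eps$.
\end{proof}

\subsection{Collapsing intervals}

For $(t,a,b)\in\R\times\R^L\times\R^L$, define
$$\Theta(t,a,b)=t-\Bigl|(-\infty,t]\cap\bigcup_{l\in[L]}[a_l,b_l]\Bigr|,$$
where $[a_l,b_l]=\emptyset$ if $a_l>b_l$. The map $t\mapsto\Theta(t,a,b)$ collapses each interval to a point.

\begin{lemma}\label{l:theta}
Let $e_1,\ldots,e_{2L+1}$ be functions on $\R^d$, each of which is a difference of two convex $3$-Lipschitz functions. Then $\Theta(e_1,\ldots,e_{2L+1})$ is a difference of two convex $M$-Lipschitz functions.
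\end{lemma}

\begin{proof}
Let $k=2L+1$ and $S(z)=\sum_{i<j}|z_i-z_j|$ for $z\in\R^k$. The function $\Theta$ is $1$-Lipschitz in each variable, and it is linear on each cone where the coordinates are in a given order. Consider a line which crosses the hyperplanes $\{z_i=z_j\}$ one at a time. When it passes from $z_i<z_j$ to $z_i>z_j$, the linear expression of $\Theta$ changes by $s(z_i-z_j)$ for some $|s|\leq2$, while that of $S$ changes by $2(z_i-z_j)$. So $S+\Theta$ is convex along this line. Such lines are dense, hence $S+\Theta$ is convex on $\R^k$.

Both $S+\Theta$ and $S$ are $k$-Lipschitz in each variable. We apply Lemma \ref{l:comp} to each of them, with $a=k$ and $b=3$, and we subtract.
\end{proof}

\subsection{Proof of Proposition \ref{p:flat}}\label{s:flat}

\noindent\emph{Step 1: Construction of $g$.}
For each $i\in[m]$, take $L/m$ comparison functions at scale $K^i\tau$, and give each of them the radius $3K^{i-1}\tau$. We take all these functions independent, and denote them by $c_1,\ldots,c_L$, with radii $r_1,\ldots,r_L$. Let $I_l(x)=[c_l(x)-r_l,c_l(x)+r_l]$ and
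$$g=\Theta\bigl(f,(c_l-r_l)_l,(c_l+r_l)_l\bigr).$$
By Lemma \ref{l:theta}, $g$ is a difference of two convex $M$-Lipschitz functions. Moreover $|g-f|\leq2\sum_lr_l\leq6LK^{m-1}\tau\leq K^m\tau$.

\medskip
\noindent\emph{Step 2: Points where $g$ is nearly flat.}
Call a point $x$ \emph{regular} if
\begin{enumerate}[(1)]
\item $f(x)$ lies in the interior of one of the intervals $I_l(x)$;
\item whenever $c_l$ is not flat at $x$, the interval $I_l(x)$ contains neither $f(x)$ nor an endpoint of an interval $I_{l'}(x)$ with $l'\neq l$.
\end{enumerate}
We claim that $\lip g(x)\leq2L\eta$ at every regular point. Let $\mathcal N$ be the set of $l$ such that $c_l$ is not flat at $x$. With $\mathcal N$ fixed, (1) and (2) are open conditions on the vector $(f(x),c_1(x),\ldots,c_L(x))$. They therefore hold for all $(t,z)$ in a small cube around this vector.

On this cube, $\Theta(t,z-r,z+r)$ does not depend on $t$, by (1). It does not depend on $z_l$ for $l\in\mathcal N$ either. Indeed, by (2), the $l$-th interval either stays inside another interval, or stays disjoint from all the others and on one side of $t$. In the second case it contributes the constant $0$ or $2r_l$ to the measure defining $\Theta$. The function is $2$-Lipschitz in each remaining variable $z_l$, and the corresponding $c_l$ are $\eta$-Lipschitz near $x$. The claim follows.

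\medskip
\noindent\emph{Step 3: Points of $E$ are regular with high probability.}
Fix $x\in E$. Since $1\leq n_x(\tau)\leq n_x(K^m\tau)\leq N$, there is $i\in[m]$ such that
$$n_x(K^{i-1}\tau)\geq N^{-1/m}\,n_x(K^i\tau).$$
By Lemma \ref{l:random}(b), each comparison function at scale $K^i\tau$ satisfies $|c_l(x)-f(x)|<r_l$ with probability at least $\frac12N^{-1/m}$. So (1) fails with probability at most $\exp(-\frac L{2m}N^{-1/m})\leq\eta^2$.

For each $l$, condition (2) involves fewer than $2L$ real numbers, all independent of $c_l$. By Lemma \ref{l:random}(a), for each of them the probability that it lies in $I_l(x)$ while $c_l$ is not flat at $x$ is at most $6\log(2N)/K$. So (2) fails with probability at most $12L^2\log(2N)/K=\eta^2$.

By Fubini's theorem, there is a realization for which the non-regular points of $E$ have $\rho$-measure at most $2\eta^2$. Since $\lip g\leq2M$ everywhere,
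$$\|\lip g\|_{L^2(\rho)}\leq2L\eta+2M\bigl(\sqrt2\,\eta+\rho(\R^d\setminus E)^{1/2}\bigr).$$
This gives \eqref{e:flat}, because $2L\leq M$. \qed

\subsection{Conclusion of the proof of Theorem \ref{t:main}}

Assume (i), and let $u,v\in\Cv$ be smooth. Up to constants, they are Brenier potentials of $\mu=(\nabla u)_\#\rho$ and $\nu=(\nabla v)_\#\rho$. Since $W_1(\mu,\nu)\leq\|\nabla u-\nabla v\|_{L^2(\rho)}\leq2$, we obtain (ii).

Assume (ii). Below, $C$ depends only on $\rho$ and on the constants in \eqref{e:dc}. Let $\phi_0,\phi_1$ be Brenier potentials of $\mu,\nu$, and let $f=\phi_1-\phi_0$. Set $m=\lceil8d/\theta\rceil$. Let $\eta\in(0,\frac12]$ be such that $W_1(\mu,\nu)\leq\delta:=\eta^{6m+6}$, and set $\tau=\eta^{3m+1}$.

Choose at most $(9/\eta)^d$ points $y_j$ such that the balls $B(y_j,\eta/4)$ cover $\Ball_1$. Let $B_j=\Ball_1\cap B(y_j,\eta/2)$, all balls being closed. We keep the $N$ indices $j$ for which neither $\phi_0^*$ nor $\phi_1^*$ is identically $+\infty$ on $B_j$, and for them we set
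$$p_j(x)=\sup_{y\in B_j}\ \sca xy-\phi_0^*(y),\qquad q_j(x)=\sup_{y\in B_j}\ \sca xy-\phi_1^*(y).$$
These functions belong to $\Cv$, and $p_j\leq\phi_0$, $q_j\leq\phi_1$. Both become $\eta/2$-Lipschitz after subtracting $\sca\cdot{y_j}$, so $q_j-p_j$ is $\eta$-Lipschitz.

Take $X,Y,Y',G$ from Lemma \ref{l:gap}. The choice $R=\delta^{-1/2}$ in \eqref{e:gap} gives $\E G\leq C\sqrt\delta$. On the event $|Y-Y'|\leq\eta/4$, the points $Y$ and $Y'$ lie in a common $B_j$. This index has been kept, $p_j(X)=\phi_0(X)$, and $q_j(X)\geq\phi_1(X)-G$. The event has probability at least $1-4\delta/\eta>0$. Thus $N\geq1$, and the set $E$ of Proposition \ref{p:flat} satisfies
$$\rho(\R^d\setminus E)\leq\frac{\E G}\tau+\frac{4\delta}\eta\leq C\eta^2.$$
By the choice of $m$, we have $N^{1/m}\leq(9/\eta)^{\theta/8}$. Hence $L\leq C\eta^{-\theta/4}$, $M\leq C\eta^{-\theta/2}$ and $K\leq C\eta^{-3}$. We apply \eqref{e:dc} to $g/M$, where $g$ is given by Proposition \ref{p:flat}:
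$$\sd_\rho(f)\leq K^m\tau+\sd_\rho(g)\leq C\eta+CM\eta^\theta\leq C\eta^{\theta/2}.$$
Taking the infimum over admissible $\eta$, we obtain \eqref{e:stab} with exponent $\theta/(12m+12)$ when $W_1(\mu,\nu)\leq2^{-6m-6}$. For larger values of $W_1(\mu,\nu)$ we use $\sd_\rho(f)^2\leq4\int|x|^2d\rho$. Finally $m+1\leq10d/\theta$, which gives the stated exponent. \qed

\subsection{Proof of Corollary \ref{c:perm}}

We check \eqref{e:dc} in each case. For a change of density, both sides change by bounded factors.

Let $F:\R^d\to\R^{d'}$ be smooth. As $\rho$ has compact support, we may assume that $F$ has compact support. Then $F_i=u_i-v_i$, where $v_i=a\sqrt{1+|x|^2}$ and $u_i=F_i+v_i$ are convex and Lipschitz for $a$ large. Let $u,v$ be smooth, convex and $1$-Lipschitz on $\R^{d'}$. By Lemma \ref{l:comp}, $(u-v)\circ F$ is a difference of two smooth convex functions whose Lipschitz constants are bounded in terms of $F$. Also $|\nabla((u-v)\circ F)|\leq C|\nabla(u-v)|\circ F$. So \eqref{e:dc} passes from $\rho$ to $F_\#\rho$.

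For a product, we use
$$\Var_{\rho\otimes\rho'}(h)\leq\int\Var_\rho(h(\cdot,x'))\,d\rho'(x')+\int\Var_{\rho'}(h(x,\cdot))\,d\rho(x),$$
then \eqref{e:dc} in each variable with a common $\theta$, and Jensen's inequality. A convolution is a linear image of a product. \qed

\section{Proof of Theorem \ref{t:poinc}: sources with a Poincar\'e inequality}\label{s:poinc}

\subsection{An estimate along paths}

Let $\phi_0,\phi_1\in\Cv$, $f=\phi_1-\phi_0$ and $R>0$. For $x\in\Ball_R$ and $y\in\Ball_1$, define
$$s_i(x,y)=\max_{z\in\Ball_R}\bigl\{\phi_i(x)+\sca y{z-x}-\phi_i(z)\bigr\}\geq0,\qquad s=s_0+s_1,\qquad\sigma(x)=\min_{y\in\Ball_1}s(x,y).$$
The function $s$ is continuous, and convex in $y$. The function $\sigma$ is continuous. We have
\begin{gather}
|f(x)-f(x')|\leq s(x,y)+s(x',y')+|y-y'||x-x'|,\label{e:two}\\
s(x,y')+s(x',y)=s(x,y)+s(x',y')+2\sca{x-x'}{y-y'}.\label{e:four}
\end{gather}
For \eqref{e:two}, add $\phi_1(x)-\phi_1(x')\leq s_1(x,y)+\sca y{x-x'}$ and $\phi_0(x')-\phi_0(x)\leq s_0(x',y')+\sca{y'}{x'-x}$, then exchange the roles of $(x,y)$ and $(x',y')$. For \eqref{e:four}, note that $s(x,y)+2\sca xy$ is the sum of a function of $x$ and a function of $y$.

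\begin{lemma}\label{l:path}
Let $\eta\in(0,1]$, $r>0$ and $w=\eta+8\min(1,\sigma/r)$. For any polygonal path $\gamma$ in $\Ball_R$ from $x$ to $x'$,
$$|f(x)-f(x')|\leq\int_\gamma w+34\,r\eta\,(3/\eta)^d,$$
where the integral is taken with respect to arc length.
\end{lemma}

\begin{proof}
Let $\ell$ be the length of $\gamma$, and $I=\int_\gamma\min(1,\sigma/r)$. The function $f$ is $2$-Lipschitz and $\eta(3/\eta)^d\geq3$, so we may assume $\ell\geq r$.

\medskip
\noindent\emph{Step 1: Discretization.}
Cut $\gamma$ into consecutive arcs $\gamma_0,\ldots,\gamma_n$ of length $r$, followed by a remainder of length less than $r$. Let $x_i$ minimize $\sigma$ on $\gamma_i$, and choose $y_i$ with $s(x_i,y_i)=\sigma(x_i)$. Then $|x_{i+1}-x_i|\leq2r$. Replacing $x,x'$ by $x_0,x_n$ changes $f(x)-f(x')$ by at most $6r$. The numbers
$$e_i=\min(r,\sigma(x_i))+\min(r,\sigma(x_{i+1})),\qquad0\leq i<n,$$
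satisfy $\sum_ie_i\leq2I$.

Call the step $i$ \emph{good} if $\sigma(x_i)\leq r$ and $\sigma(x_{i+1})\leq r$. For any other step,
\begin{equation}\label{e:bad}
|f(x_{i+1})-f(x_i)|\leq4r\leq4e_i.
\end{equation}
For a good step, let $S_i=[y_i,y_{i+1}]$, let $\lambda_i$ be its length, and set $t_i=e_i+4r\lambda_i$. By \eqref{e:four} and the convexity of $s$ in $y$, we have $s(z,y)\leq t_i$ for all $z\in\{x_i,x_{i+1}\}$ and $y\in S_i$. Call two good steps $i,j$ \emph{linked} if $\dist(S_i,S_j)\leq\eta$. By \eqref{e:two},
\begin{equation}\label{e:link}
|f(x_{i+1})-f(x_i)|\leq2t_i,\qquad|f(x_j)-f(x_{i+1})|\leq t_i+t_j+\eta|x_j-x_{i+1}|,
\end{equation}
for any good step $i$ and any step $j$ linked to it.

\medskip
\noindent\emph{Step 2: Erasing loops.}
We select good steps $i_1<i_2<\cdots$ as follows. The step $i_1$ is the first good step. If some step after $i_p$ is linked to $i_p$, then $i_{p+1}$ is the last such step. Otherwise $i_{p+1}$ is the first good step after $i_p$, and we stop if there is none.

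Split $f(x_n)-f(x_0)$ at the endpoints of the selected steps. Each resulting stretch is a selected step, or joins two linked selected steps, or consists of steps which are not good. By \eqref{e:bad} and \eqref{e:link},
$$|f(x_n)-f(x_0)|\leq4\sum_pt_{i_p}+\eta\ell+4\sum_{i\text{ not good}}e_i\leq\eta\ell+8I+16r\sum_p\lambda_{i_p}.$$

\noindent\emph{Step 3: Packing.}
By construction, $i_p$ and $i_q$ are not linked when $q\geq p+2$. On $S_{i_p}$, mark $\lfloor\lambda_{i_p}/\eta\rfloor+1$ points with spacing $\eta$. The points marked for all $p$ of a given parity lie in $\Ball_1$, at mutual distances at least $\eta$. So there are at most $(3/\eta)^d$ of them. Hence $\sum_p\lambda_{i_p}\leq2\eta(3/\eta)^d$. Since $6r\leq2r\eta(3/\eta)^d$, the lemma follows.
\end{proof}

\subsection{Conclusion of the proof of Theorem \ref{t:poinc}}

Let $\phi_0,\phi_1$ be Brenier potentials of $\mu,\nu$, and let $\delta>0$ satisfy $\delta\geq W_1(\mu,\nu)$. Note that \eqref{e:poinc} implies $\rho\in\mathcal P_2(\R^d)$. In Lemma \ref{l:gap}, on the event $X\in\Ball_R$, we have $s_0(X,Y)=0$ and $s_1(X,Y)\leq G+2R|Y-Y'|$. Therefore
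$$\int_{\Ball_R}\sigma\,d\rho\leq\Delta:=4R\delta+4\int(|x|-R)_+d\rho.$$
Let $\kappa=(\Delta/\sqrt{C_P})^{1/(d+2)}$. We claim that
\begin{equation}\label{e:kappa}
\sd_\rho(f)\leq113\sqrt{C_P}\,\kappa+2\|(|x|-R)_+\|_{L^2(\rho)}+8\sqrt{C_P}\,\rho(\R^d\setminus\Ball_R)^{1/2}.
\end{equation}
If $\kappa>\frac13$, this follows from $\sd_\rho(f)\leq2\sqrt{C_P}$. Otherwise we take $\eta=3\kappa$ and $r=\sqrt{C_P}\,\kappa^d$ in Lemma \ref{l:path}. For $x\in\Ball_R$, set
$$h(x)=\inf\Bigl\{f(x')+\int_\gamma w\Bigr\},$$
where the infimum runs over all $x'\in\Ball_R$ and all polygonal paths $\gamma$ in $\Ball_R$ from $x$ to $x'$. By the lemma, $0\leq f-h\leq102\sqrt{C_P}\,\kappa$. Moreover $|h(x)-h(x')|\leq\int_{[x,x']}w$.

Let $\pi$ be the projection onto $\Ball_R$. As $w$ is continuous, $\lip(h\circ\pi)\leq w\circ\pi$. Using $\min(1,\sigma/r)^2\leq\sigma/r$ and $\Delta/r=\kappa^2$, we get from \eqref{e:poinc}
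$$\sd_\rho(h\circ\pi)\leq\sqrt{C_P}\,\bigl(3\kappa+8\kappa+8\rho(\R^d\setminus\Ball_R)^{1/2}\bigr).$$
Together with $|f-f\circ\pi|\leq2(|x|-R)_+$, this proves \eqref{e:kappa}.

If $\rho$ is supported in a ball of radius $R$, we translate this ball to $\Ball_R$. Then $\Delta=4R\delta$, and \eqref{e:sharp} follows since $113\cdot4^{1/3}<200$. In general, \eqref{e:poinc} implies that $\int e^{a|x|}d\rho<\infty$ for some $a>0$ \cite[Proposition 4.4.2]{BGL}. We choose $R=C_\rho\log(2+1/\delta)$, with $C_\rho$ so large that all the tail terms in $\Delta$ and in \eqref{e:kappa} are at most $C_\rho\min(1,\delta)$. This gives the second assertion. \qed

\section{Proof of Theorem \ref{t:example}: optimality of the exponent}\label{s:example}

We first build a path and two polyhedral potentials whose cells are crossed by the path in the same order. For the second potential, every crossing occurs earlier by the same short time. The two targets then differ only at the first and the last atom, and these two atoms are close to each other.

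In this section $k=d-1$, points of $\R^d$ are written $(x,t)\in\R^k\times\R$, and $e_1$ is the first basis vector of $\R^k$. The constants $c,C>0$ depend only on $d$.

\subsection{An anisotropic grid}

Let $\Lambda\geq3$ be an odd integer, and set
$$N=\Lambda^k,\qquad\tau=\frac1{20}\Lambda^{-d},\qquad F=\frac\tau{2\Lambda}.$$
Enumerate $\{0,\ldots,\Lambda-1\}^k$ as $z^0=0,z^1,\ldots,z^{N-1}$ in the following back-and-forth order, defined by induction on $k$. The first coordinate takes the values $0,\ldots,\Lambda-1$ in turn. For each value, the other coordinates run through the enumeration in dimension $k-1$, forwards if the value is even and backwards if it is odd.

Consecutive points differ by $1$ in a single coordinate, and fewer than $\Lambda^l$ of these moves concern the $l$-th coordinate. If $l$ is the first coordinate in which $z^i$ and $z^j$ differ, then $|i-j|\leq(|z^i_l-z^j_l|+1)\Lambda^{k-l}$. Hence
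\begin{equation}\label{e:index}
|i-j|\leq2\Lambda^k\sum_{l\in[k]}\Lambda^{-l}|z_l^i-z_l^j|.
\end{equation}
Let $D=\operatorname{diag}(\Lambda^{-1},\ldots,\Lambda^{-k})$, $x^i=Dz^i$, and
$$\ell_i(x)=\Lambda^{-1}\sca{x-\tfrac12x^i}{z^i}.$$
The polygon $x^0,\ldots,x^{N-1}$ has length at most $k$. The coordinates of $x^i$ are nonnegative and their sum is at most $1$.

\begin{lemma}\label{l:grid}
\begin{enumerate}[(a)]
\item Let $|i-i'|=1$, and let $x$ lie between $x^i$ and the midpoint of $[x^i,x^{i'}]$. Then $\ell_i(x)\geq\ell_{i'}(x)$, with equality at the midpoint, and $\ell_i(x)-\ell_j(x)>(|j-i|+1)\tau$ for $j\notin\{i,i'\}$.
\item If $j\geq1$ and $s\geq0$, then $\ell_j(-se_1)<-j\tau$.
\item For all $j$, $\ell_j\leq1$ on the segment $[x^{N-1},-5e_1]$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $x=Dz$, we have $\ell_j(x)=\frac1{2\Lambda}\sum_l\Lambda^{-l}\bigl(z_l^2-(z_l-z_l^j)^2\bigr)$. This gives the first assertion of (a). For the second, let $i''\in\{i,i'\}$ be the index for which $z^{i''}$ is closer to $z^j$. For each $l$, the integer $z_l^{i''}$ lies between $z_l$ and the integer $z_l^j$. So $(z_l-z_l^j)^2-(z_l-z_l^{i''})^2\geq|z_l^{i''}-z_l^j|$. By \eqref{e:index},
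$$\ell_i(x)-\ell_j(x)\geq\ell_{i''}(x)-\ell_j(x)\geq5\tau|j-i''|,$$
and $|j-i|+1\leq3|j-i''|$. Similarly, $\ell_j(-se_1)\leq\ell_j(0)\leq-5\tau j$ by \eqref{e:index}, which proves (b). Finally, (c) follows from $\ell_j(x)\leq\sum_l(x_l)_+$.
\end{proof}

\subsection{Two potentials and a path}

Define affine functions on $\R^d$ by
\begin{gather*}
L_i=\ell_i(x)+(-1)^it\quad(0\leq i\leq N-1),\\
L_N=2t-2,\qquad L_{N+1}=t-\frac{x_1+2}\Lambda,\qquad L_{-1}=-x_1-5t-\frac12.
\end{gather*}
In particular $L_0=t$. Set $a_{-1}=0$, $a_i=i\tau$ for $0\leq i\leq N-1$, $a_N=a_{N-1}+F$ and $a_{N+1}=a_N+F$. Then $\frac1{40\Lambda}\leq a_{N+1}\leq\frac1{20\Lambda}$. With $A=6d$, define for $p\in\R^d$
$$b(p)=2A(|p|-8),\qquad\varphi_0=\max\bigl(b,\max_iL_i\bigr),\qquad\varphi_1=\max\bigl(b,\max_i(L_i+a_i)\bigr).$$
These functions are convex and $2A$-Lipschitz. Each $L_i+a_i$ is $A$-Lipschitz and nonpositive at the origin, so
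\begin{equation}\label{e:outside}
\varphi_0=\varphi_1=b\quad\text{outside }\Ball_{16}.
\end{equation}

The \emph{main path} starts at $(x^0,\tau)$. For $i=0,\ldots,N-2$, it goes at height $t=(-1)^i\tau$ from $x^i$ to the midpoint of $[x^i,x^{i+1}]$, crosses vertically to the height $(-1)^{i+1}\tau$, and continues at this height to $x^{i+1}$. Since $N-1$ is even, this zigzag ends at $(x^{N-1},\tau)$. The path then follows straight segments to $(x^{N-1},4)$, $(-5e_1,4)$ and $(-5e_1,1)$. It is run at speed $\Lambda$ on the $N-1$ vertical crossings, and at speed $1$ elsewhere.

The \emph{access path} joins $o=(-101e_1,-100)$ to $(-e_1,-100)$, $(-e_1,\tau)$ and $(x^0,\tau)$ by straight segments, at speed $1$. The duration of each of the two paths is between $1$ and $C$. So is the integral of the squared speed, because the crossings contribute at most $2N\tau\Lambda=\frac1{10}$ to it.

\begin{lemma}\label{l:cross}
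The functions $\varphi_0$ and $\varphi_1$ coincide near the access path. Along the main path, the maximum defining each of them is attained successively by the indices $0,1,\ldots,N+1$, and by a single index except at the switching times. Each switch occurs earlier for $\varphi_1$ than for $\varphi_0$, by exactly the time $F$. Finally, $\varphi_1-\varphi_0=a_{N+1}$ near $\{-5e_1\}\times[1,2]$.
\end{lemma}

\begin{proof}
Note first that $L_N+a_N<L_0$ where $t\leq1$, and $L_{N+1}+a_{N+1}<L_0$ where $x_1\geq-1$. On the main path, which lies in $\Ball_7$, we also have $b<L_0$ and $L_{-1}<L_0$.

The first segment of the access path lies outside $\Ball_{16}$. On its second segment, Lemma \ref{l:grid}(b) gives $L_j+a_j\leq|t|<L_{-1}$ for $0\leq j\leq N-1$. On its third segment, it gives $L_j+a_j<L_0$ for $1\leq j\leq N-1$. So on these two segments only $b$, $L_{-1}$ and $L_0$ can attain the maxima, and the first assertion follows.

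Consider the part of the zigzag between $x^i$ and $x^{i+1}$. By Lemma \ref{l:grid}(a), and since $|a_j-a_i|=|j-i|\tau$, only the indices $i$ and $i+1$ can attain either maximum there. On the horizontal piece at height $(-1)^i\tau$ we have $L_i-L_{i+1}\geq2\tau$, and on the other one $L_{i+1}-L_i\geq2\tau$. Since $a_{i+1}-a_i=\tau$, both switches occur on the vertical crossing. They occur at $t=0$ for $\varphi_0$ and at $t=(-1)^i\tau/2$ for $\varphi_1$. The second is earlier by the time $\tau/(2\Lambda)=F$.

On the segment rising from $(x^{N-1},\tau)$, the index $N-1$ strictly beats the indices $0,\ldots,N-2$, by Lemma \ref{l:grid}(a). It gives way to $N$ at the height $t_*=2+\ell_{N-1}(x^{N-1})\in[2,3]$ for $\varphi_0$, and at $t_*-F$ for $\varphi_1$. At height $4$ we have $L_N=6$, and all other terms are smaller, by Lemma \ref{l:grid}(c). On the last segment, $L_{N+1}=t+3/\Lambda$ beats the indices $0,\ldots,N-1$, by Lemma \ref{l:grid}(b). It takes over from $L_N$ at the height $2+3/\Lambda$ for $\varphi_0$, and at $2+3/\Lambda+F$ for $\varphi_1$. As the path goes down, the second switch is again earlier by $F$. The last assertion follows as well.
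\end{proof}

Consequently, the images under $\nabla\varphi_1$ and $\nabla\varphi_0$ of the time measure on the main path differ by
\begin{equation}\label{e:dipole}
F\,\bigl(\delta_{\nabla L_{N+1}}-\delta_{\nabla L_0}\bigr),\qquad\text{where }|\nabla L_{N+1}-\nabla L_0|=\frac1\Lambda\text{ and }\frac F\Lambda=\frac{\Lambda^{-d-2}}{40}.
\end{equation}

\subsection{Conclusion of the proof of Theorem \ref{t:example}}

For $n\geq1$, choose an odd $\Lambda_n\geq3$ so large that
\begin{equation}\label{e:omega}
\omega(\Lambda_n^{-d-2})\leq4^{-n}\Lambda_n^{-1}.
\end{equation}
Let $H_n(p)=2^{-n}(p-o)$. The \emph{$n$-th loop} is the image under $H_n$ of the access path followed by the main path, for $\Lambda=\Lambda_n$. It is run with the same speeds as above, first forwards and then backwards. It starts and ends at the origin, and its duration is between $c2^{-n}$ and $C2^{-n}$. Let $\Gamma:[0,T)\to\R^d$ be the concatenation of all the loops. Then $1\leq T\leq C$ and $\int|\Gamma'|^2\leq C$.

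Let $\eps_n\in(0,\frac1{100}]$ be numbers to be chosen. For $z\in\Ball_1$ and $s$ in the $n$-th loop, set
$$\Gamma_z(s)=\Gamma(s)+\eps_n|\Gamma(s)|\,z.$$
We define $\rho$ as the law of $\Gamma_z(s)$, where $s$ and $z$ are independent and uniform on $[0,T)$ and $\Ball_1$. This measure is compactly supported. It is absolutely continuous, because $\Gamma(s)\neq0$ for almost every $s$. Each path $\Gamma_z$ starts at $0$ and satisfies $|\Gamma_z'|\leq2|\Gamma'|$. So for smooth $h$, by the Cauchy--Schwarz inequality,
$$|h(\Gamma_z(s))-h(0)|^2\leq C\int_0^T|\nabla h(\Gamma_z(s'))|^2ds'.$$
Averaging over $s$ and $z$ proves \eqref{e:poinc}.

Now fix $n$. With $\Lambda=\Lambda_n$, set
$$\Phi_i=\frac{2^{-n}}{2A}\,\varphi_i\circ H_n^{-1}\in\Cv,\qquad\mu_n=(\nabla\Phi_0)_\#\rho,\qquad\nu_n=(\nabla\Phi_1)_\#\rho.$$
Up to constants, $\Phi_0$ and $\Phi_1$ are Brenier potentials of $\mu_n$ and $\nu_n$. By \eqref{e:outside}, they coincide outside the ball $H_n(\Ball_{16})$, which lies in $\{t>x_1/2\}\cap\{85\leq2^nx_1\leq117\}$. The other thickened loops avoid this ball. Indeed, the first segment of the $n'$-th loop stays in $\{|t|\leq x_1/50\}$ after thickening, and the rest of it stays in $\{94\leq2^{n'}x_1\leq104\}$.

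It follows that $\nu_n-\mu_n$ depends on the sequence $(\eps_j)$ only through $\eps_n$. By Lemma \ref{l:cross} and dominated convergence, it converges in total variation, as $\eps_n\to0$, to the measure \eqref{e:dipole} multiplied by $2^{1-n}/T$ and pushed forward by $y\mapsto y/(2A)$. By Kantorovich--Rubinstein duality, we can therefore choose $\eps_n$ so small that
$$W_1(\mu_n,\nu_n)\leq\Lambda_n^{-d-2}.$$
On the other hand, $\Phi_1-\Phi_0$ vanishes on the other loops, which have mass at least $c$. If $\eps_n$ is small enough, it equals $2^{-n}a_{N+1}/(2A)\geq c2^{-n}/\Lambda_n$ on a set of mass at least $c2^{-n}$, by the last assertion of Lemma \ref{l:cross}. With \eqref{e:omega}, this gives
$$\|\phi_{\mu_n}-\phi_{\nu_n}\|_{L^2(\rho)}\geq c\,2^{-3n/2}\Lambda_n^{-1}\geq c\,2^{n/2}\,\omega(W_1(\mu_n,\nu_n)).$$
The left-hand side is positive and $n$ is arbitrary, so the theorem is proved. \qed

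\begin{remark}\label{r:k}
All the measures $\mu_n$ are supported in a fixed subset of $\Ball_1$, made of two hyperplane sections, the unit sphere and two points. This set has dimension $k=d-1$, and $d+2=k+3$. So the same example, with a multiple of the cost $-\sca xy$, shows that the exponent in Theorem \ref{t:metric} is optimal for every integer $k\geq1$.
\end{remark}

\section{Proof of Theorem \ref{t:metric}: general costs}\label{s:metric}

Let $(\phi_\mu,\psi_\mu)$ and $(\phi_\nu,\psi_\nu)$ be the two dual pairs. All four functions are $1$-Lipschitz. Let $f=\phi_\nu-\phi_\mu$, and let $\gamma$ be an optimal coupling of $\rho$ and $\mu$. By Kantorovich duality \cite[Theorem 1.3]{villani}, $\phi_\mu(x)+\psi_\mu(y)=c(x,y)$ on $\spt\gamma$. The function $G(x,y)=c(x,y)-\phi_\nu(x)-\psi_\nu(y)$ is nonnegative, and
\begin{align*}
\int G\,d\gamma&=\Bigl(\int\phi_\mu d\rho+\int\psi_\mu d\nu-\int\phi_\nu d\rho-\int\psi_\nu d\nu\Bigr)+\int(\psi_\mu-\psi_\nu)\,d(\mu-\nu)\\
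&\leq2W_1(\mu,\nu),
\end{align*}
because the term in parentheses is nonpositive. For $(x,y),(x',y')\in\spt\gamma$, we have
$$\phi_\nu(x')-\phi_\nu(x)\leq c(x',y)-c(x,y)+G(x,y),\qquad\phi_\mu(x)-\phi_\mu(x')\leq c(x,y')-c(x',y').$$
Adding these inequalities and using \eqref{e:mixed}, we obtain
\begin{equation}\label{e:twometric}
f(x')-f(x)\leq G(x,y)+\dist(x,x')\dist(y,y').
\end{equation}

If $W_1(\mu,\nu)\geq1$, the result follows from $\sd_\rho(f)\leq2\sqrt{C_P}$. Otherwise, let $\eta\in(0,1]$ satisfy $W_1(\mu,\nu)\leq\eta^{k+3}$, and set $\tau=\eta^{k+1}$. Cover $\spt\mu$ by $N\leq A\eta^{-k}$ balls $B_j$ of radius $\eta$. Let $U_j$ be the open $\tau$-neighborhood of the set of points $x$ for which there is $y\in B_j$ with $(x,y)\in\spt\gamma$ and $G(x,y)\leq\tau$. By Markov's inequality, $\rho(\X\setminus\bigcup_jU_j)\leq2\eta^2$. Since $f$ is $2$-Lipschitz, \eqref{e:twometric} gives
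\begin{equation}\label{e:cell}
|f(x)-f(x')|\leq2\eta\dist(x,x')+9\tau\qquad\text{for }x,x'\in U_j.
\end{equation}

Set $\ell(x,x')=2\eta\dist(x,x')$ if $x$ and $x'$ belong to a common $U_j$, and $\ell(x,x')=2\dist(x,x')$ otherwise. Define
$$h(x)=\inf\Bigl\{f(x_n)+\sum_{i=1}^n\ell(x_{i-1},x_i)\ \Big|\ n\geq0,\ x_0=x,\ x_1,\ldots,x_n\in\X\Bigr\}.$$
In a chain $x_0,\ldots,x_n$, label each step of the first kind by one index $j$ such that $U_j$ contains both of its ends. If a label occurs twice, replace the stretch from the start of its first occurrence to the end of its last one by a single step with this label. The sum does not increase, because $\ell\geq2\eta\dist$. So we may restrict the infimum to chains in which each label occurs at most once. Then \eqref{e:cell} gives $f-9N\tau\leq h\leq f$.

Moreover $|h(x)-h(x')|\leq\ell(x,x')$. Thus $\lip h\leq2$ everywhere, and $\lip h\leq2\eta$ on $\bigcup_jU_j$. The Poincar\'e inequality yields
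$$\sd_\rho(f)\leq9N\tau+\sqrt{C_P}\,(4\eta^2+8\eta^2)^{1/2}\leq\bigl(9A+5\sqrt{C_P}\bigr)\eta.$$
We conclude by taking the infimum over admissible $\eta$. \qed

\end{document}
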